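# A short proof of accessibility for partially hyperbolic diffeomorphisms homotopic to the identity in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Ures proved that a non-wandering partially hyperbolic diffeomorphism of a closed 3-manifold, homotopic to the identity, is accessible unless the fundamental group is virtually solvable. We give a short proof, based on two elementary lemmas about stable and unstable arcs in a lamination tangent to $E^s\oplus E^u$. It uses no branching foliations, no Anosov flows and no classification of partially hyperbolic diffeomorphisms.

## 1. Introduction

Let $M$ be a closed connected 3-manifold. A $C^1$ diffeomorphism $f$ of $M$ is *partially hyperbolic* if there is a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles such that, for some metric and all unit vectors $v^\sigma\in E^\sigma_x$,
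$$\|Df\,v^s\|<\min\{1,\|Df\,v^c\|\},\qquad \max\{1,\|Df\,v^c\|\}<\|Df\,v^u\|.$$
The bundles $E^s$ and $E^u$ are tangent to the stable and unstable foliations $W^s$ and $W^u$. The map is *accessible* if any two points are joined by a finite chain of stable and unstable arcs.

**Theorem** (Feng–Ures [FU2]). *Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of $M$, homotopic to the identity, with $NW(f)=M$. If $\pi_1(M)$ is not virtually solvable, then $f$ is accessible.*

**Corollary** ([FU2]). *Let $f$ be a $C^r$, $r>1$, volume-preserving partially hyperbolic diffeomorphism of $M$, homotopic to the identity. If no embedded torus is tangent to $E^s\oplus E^u$, then $f$ is a K-system, and in particular ergodic.*

### Previous proofs

Hammerlindl, Rodriguez Hertz and Ures [HaHU] treated Seifert manifolds. Fenley and Potrie [FP1] treated hyperbolic manifolds and discretized Anosov flows. We know of two proofs of the full theorem.

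- The proof in [FU2] intersects the lamination of non-open accessibility classes with Burago–Ivanov branching foliations, and analyses the intersection at the ideal boundaries of the leaves. It also uses the structure theory of [BFFP2], accessibility of discretized Anosov flows [FP1], the case without periodic points [FU1], Candel's uniformization, universal circles and the theory of Anosov flows.
- Fenley and Potrie later showed that chain-transitive partially hyperbolic diffeomorphisms of these manifolds are collapsed Anosov flows [FP3]. These are accessible by [FP2]; see [FU3] for a version without recurrence. This route needs no homotopy hypothesis, but it passes through the whole classification.

### What is new

Our contribution is the proof. Like [FP1] and [FU2], we start from the lamination of non-open accessibility classes and a topological dichotomy for the action of $f$ on its leaves. The only other substantial input is the large-scale geometry of 3-manifolds given by geometrization. No previously known case of the theorem is used.

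The argument rests on two lemmas about this lamination.

1. The stable leaves through a limit of slowest-growing unstable arcs stay a bounded distance apart.
2. Two orbits that start in one leaf cannot be joined by slowly varying paths of linearly growing length.

The first lemma gives a contradiction when $f$ translates the leaves and $M$ is hyperbolic. The second gives a contradiction in all other cases.

Several ideas have precedents. Inequality (P) below is the length-versus-volume principle of Brin, Burago and Ivanov [BBI]. Comparing iterates of holonomy-related arcs goes back to Margulis. Lemma 2 is a non-periodic relative of the graph transform argument in [BFFP1] and of Mendes' theorem on Anosov maps of the plane [Me]. The height function is modelled on Thurston's slitherings, and the endpoint map on the theory of quasigeodesic flows.

## 2. Setup

Suppose that $f$ satisfies the hypotheses of the Theorem and is not accessible. After passing to a finite cover and an iterate, $M$ and the three bundles are oriented and $f$ preserves the orientations. The hypotheses persist: the homotopy lifts, and recurrent points are dense and remain recurrent. Accessibility of the new map would imply accessibility of the old one.

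Lifting a homotopy from the identity to $f$ gives a lift $\tilde f$ to the universal cover $\widetilde M$. It commutes with all deck transformations and moves every point by at most some constant $K$.

### 2.1. Three quoted results

**(A) The lamination** ([HHU2, HHU3]; see [FP1, §2.3] for this formulation). *Under the assumptions above, there is a nonempty compact $f$-invariant lamination $\Lambda$ whose leaves are $C^1$, tangent to $E^s\oplus E^u$, and saturated by stable and unstable leaves. Its completed complementary regions are $I$-bundles, and it extends to a foliation $\mathcal F$ without compact leaves.*

This is our only use of $NW(f)=M$. The next result is purely topological. It holds for any diffeomorphism homotopic to the identity that preserves a lamination with noncompact $C^1$ leaves and $I$-bundle complementary regions.

**(B) The dichotomy** ([FP1, Corollary 3.10], after [BFFP1, §3]). *One of the following holds.*

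- *Fixed case: $\tilde f$ fixes every lifted leaf of some nonempty compact sublamination of $\Lambda$.*
- *Translation case: $\mathcal F$ can be chosen so that the leaf space of $\widetilde{\mathcal F}$ is $\mathbb R$, and $\tilde f$ acts on the leaves of $\widetilde\Lambda$ preserving their order and fixing none.*

By Novikov's theorem [CC], $M$ is aspherical. Moreover, each leaf of $\widetilde{\mathcal F}$ is a properly embedded plane that meets each lifted foliation box in at most one plaque.

**(C) Geometry.** *Let $M$ be a closed orientable aspherical 3-manifold with $\pi_1(M)$ not virtually solvable. Either $M$ is hyperbolic, or some subgroup $G\cong\mathbb Z^2$ of $\pi_1(M)$ preserves a properly and quasi-isometrically embedded plane $P\subset\widetilde M$.*

Indeed, if $M$ is not hyperbolic, geometrization [AFW, Chapter 1] leaves two possibilities.

- $M$ is finitely covered by a circle bundle over a hyperbolic surface. Then $\widetilde M$ is quasi-isometric to $\mathbb H^2\times\mathbb R$ by a fibre-preserving map. Take $P$ to be the vertical plane over a lift of a closed geodesic.
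- $M$ has a nontrivial geometric decomposition. Take $P$ to be a lift of a decomposing surface. By [KL, Theorem 1.1], there is a decomposition-preserving bi-Lipschitz homeomorphism from $\widetilde M$ to the universal cover of a nonpositively curved manifold. There the decomposing planes are totally geodesic flats.

### 2.2. Notation and elementary facts

From now on we work in $\widetilde M$ and write $f$ for $\tilde f$. A *leaf*, without qualification, is a leaf of $\widetilde\Lambda$. All stable and unstable arcs lie in $\widetilde\Lambda$.

We write $d$ for ambient distance, $d_\Lambda$ for distance inside a leaf, and $N_r(X)$ for the closed ambient $r$-neighbourhood of $X$. Length measure on stable and unstable leaves is denoted $|\cdot|$. Fix $\lambda<1$ such that $f$ contracts stable length, and $f^{-1}$ contracts unstable length, by at least the factor $\lambda$. The letter $C$ denotes constants that may change from line to line.

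Each leaf is a plane with two transverse foliations. By the Poincaré–Bendixson theorem, its stable and unstable leaves are properly embedded lines, and a stable line meets an unstable line at most once.

Let $\|X\|$ be the least number of unit balls needed to cover $X\subset\widetilde M$. A curve of length $\ell$ has $\|\cdot\|\le \ell+1$. Also $\|N_r(X)\|\le C(r)\|X\|$, and hence $\|fX\|\le\kappa\|X\|$ for a fixed $\kappa$.

**(P) Packing.** *For every stable or unstable leaf $W$ and every Borel set $X$,*
$$|X\cap W|\le C\|X\|.$$

Indeed, a ball of small fixed radius meets the leaf containing $W$ inside one plaque. So it meets that leaf inside one small product box of the two foliations, and $W$ crosses this box at most once.

**(F) Filling.** *A loop of $d_\Lambda$-diameter at most $r$ is null-homotopic in its leaf, within distance $C(r)$ of itself.*

Indeed, the leafwise $(r+1)$-ball about a point $x$ lies in a compact disc in its leaf. This disc has a product neighbourhood. For $x'$ near $x$, the corresponding disc contains the leafwise $r$-ball about $x'$. Compactness of $\Lambda$ gives the uniform bound.

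**(U) Limits.** *Suppose $x_k\to x$ and $y_k\to y$, where each pair $x_k,y_k$ lies in a common leaf, and so does the pair $x,y$. Then $d_\Lambda(x_k,y_k)$ is bounded.*

Indeed, lift a leafwise path from $x$ to $y$ to the leaf of $x_k$. For large $k$ it ends in the plaque of $y_k$, because that leaf has only one plaque in a box around $y$.

## 3. Two lemmas

**Lemma 1.** *There is an unstable arc $I$ of length $1$, with an endpoint $x$, such that $W^s(x)\subset N_C(W^s(z))$ for all $z\in I$.*

*Proof.* By (P), there is an integer $b$ such that any unstable arc in the $1$-neighbourhood of a curve of length $\ell\ge1$ has length less than $b\ell$.

Let $I_n$ minimize $|f^nI_n|$ among unstable arcs of length $1$, and call the minimum $\ell_n$. After applying deck transformations and passing to a subsequence, $I_n$ converges to an arc $I$.

Say that an unstable arc *slides* to another if the stable holonomy within its leaf carries the first onto the second. We claim that $I$ slides only to arcs of length at most $b$.

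Otherwise, by continuity, for all large $n$ in the subsequence $I_n$ slides to an arc $J_n$ with $|J_n|>b$, along stable arcs of uniformly bounded length. For large $n$ this gives $f^nJ_n\subset N_1(f^nI_n)$, so $|f^nJ_n|<b\ell_n$. But $J_n$ contains $b$ disjoint unit arcs, so $|f^nJ_n|\ge b\ell_n$. This proves the claim.

By compactness, there is $\delta>0$ such that every unstable arc of length at most $b$ can be slid until a given endpoint has moved $\delta$, in either direction, along its stable leaf. By the claim, this can be repeated indefinitely starting from $I$. So every point of $W^s(x)$ lies on an unstable arc of length at most $b$ that meets $W^s(z)$ for every $z\in I$. ∎

Call two paths in a leaf *$C$-parallel* if they can be parametrized so that their $d_\Lambda$-distance is at most $C$ at all times.

**Lemma 2.** *Let $x,y$ lie in a leaf $L$. Suppose that for every $n\in\mathbb Z$ there is a path $c_n$ in $f^nL$ from $f^nx$ to $f^ny$ such that*

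- *$c_n$ has length at most $C(|n|+1)$, and*
- *$f(c_{n-1})$ and $c_n$ are $C$-parallel.*

*Then $x=y$.*

*Proof.* Suppose $x\ne y$. We find an unstable arc whose iterates stay close to the paths $c_n$, and then contradict (P).

*A separating arc.* Take a closed product box $Q\subset L$ with $x$ in its interior and $y\notin Q$. Its sides extend to four properly embedded lines that meet only at the corners of $Q$. So $Q$ is an intersection of four half-planes, and one of the four lines separates $x$ from $y$. The hypotheses are symmetric under time reversal, so we may assume that this line is stable.

Let $I$ be the unstable arc in $Q$ from $x$ to this line. Continue $I$ on the far side of the line to a path $\alpha$ from $x$ to $y$. For each interior point $z$ of $I$, the line $W^s(z)$ meets $\alpha$ only at $z$, and crosses it there.

*Homotopies.* Let $Y_0\subset L$ be the image of a homotopy from $\alpha$ to $c_0$. All homotopies here fix endpoints.

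For $k\ge1$, join $f(c_{k-1})$ to $c_k$ by closely spaced rungs of length at most $C$, and fill the resulting loops using (F). This gives a homotopy from $f(c_{k-1})$ to $c_k$ in $f^kL$. Its image $Y_k$ lies in $N_C(c_k)$, so $\|Y_k\|\le C(k+1)$.

Thus, for $n\ge1$, the path $f^n\alpha$ is homotopic to $c_n$ inside
$$Z_n=\bigcup_{k=0}^n f^{n-k}Y_k .$$

*The arc $f^nI$ stays near $c_n$.* Let $z$ be an interior point of $I$. By (P) and stable contraction,
$$|Z_n\cap W^s(f^nz)|\le\sum_{k=0}^n\lambda^{n-k}\,|Y_k\cap W^s(f^kz)|\le Cn .$$
So $f^nz$ lies in the interior of a stable arc $[p,q]$ of length at most $Cn$ with $p,q\notin Z_n$.

The loop formed by $f^n\alpha$ and $c_n$ is null-homotopic in $Z_n$. Hence it has winding number zero about both $p$ and $q$ in the plane $f^nL$. Since $f^n\alpha$ crosses $[p,q]$ exactly once, $c_n$ must also meet $[p,q]$. So $f^nz$ is within stable distance $Cn$ of $c_n$, with $C$ independent of $z$.

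*Conclusion.* Choose $m=O(\log n)$ with $\lambda^mCn\le1$. Then $f^{n+m}I\subset N_1(f^mc_n)$, and (P) gives
$$\lambda^{-n}|I|\le|f^{n+m}I|\le C\kappa^m n .$$
The right side grows polynomially in $n$ and the left side exponentially, a contradiction. ∎

## 4. Proof of the Theorem

### 4.1. The fixed case

By (U) and compactness, $d_\Lambda(x,fx)$ is bounded on the lifted sublamination given by (B). Choose a point $x$ in it with $fx\ne x$, and put $y=fx$. Shortest leafwise paths $c_n$ from $f^nx$ to $f^ny$ have uniformly bounded length, so they satisfy the hypotheses of Lemma 2. This is a contradiction.

### 4.2. The translation case: a height function

We use only deck transformations that preserve the orientation of the leaf space $\mathbb R$. They form a subgroup of index at most two.

Fix a leaf $L_0$, put $L_n=f^nL_0$, and orient the leaf space so that $L_0<L_1$. Then $L_n\to\pm\infty$ as $n\to\pm\infty$, since a finite limit would be a fixed leaf. Define $h:\widetilde M\to\mathbb Z$ by setting $h(x)=n$ when $L_n\le\widetilde{\mathcal F}(x)<L_{n+1}$. The function $h$ is constant on leaves and bounded on compact sets, and
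$$h(fx)=h(x)+1 .$$
We need four further facts.

**(H1)** *For each deck transformation $\gamma$, the function $h\circ\gamma-h$ has oscillation at most $1$.*

If $L_m\le\gamma L_0<L_{m+1}$, then applying $f^n$ gives $L_{m+n}\le\gamma L_n<L_{m+n+1}$ for all $n$. So $h\circ\gamma-h$ takes values in $\{m,m+1\}$.

**(H2)** $|h(x)-h(y)|\le C(d(x,y)+1)$.

For $d(x,y)\le1$, use (H1) to move $x$ into a compact fundamental domain. In general, subdivide a geodesic.

**(H3)** *For every point $x\in\widetilde M$ and every leaf $L$, we have $d(x,L)\le K(|h(x)-h(L)|+1)$.*

With $k=h(L)-h(x)$, the points $f^{k-1}x$ and $f^{k+1}x$ lie on opposite sides of $L$.

**(H4)** *If $x,y$ lie in a common leaf and $d(x,y)\le r$, then $d_\Lambda(x,y)\le C(r)$.*

Lying in a common leaf is a closed condition, because the leaf space is Hausdorff. So this follows from (U) and compactness.

We now treat the two alternatives in (C).

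### 4.3. The manifold is hyperbolic

By (H2),
$$|n|/C-1\le d(z,f^nz)\le K|n| .$$
So orbits are uniform quasigeodesics in $\widetilde M\cong\mathbb H^3$. Let $\xi(z)\in\partial\mathbb H^3$ be the forward endpoint of the orbit of $z$. The map $\xi$ is constant on stable leaves.

We claim that if $y_k\in W^s(z)$ and $d(z,y_k)\to\infty$, then $y_k\to\xi(z)$. Since $h(y_k)=h(z)$, for all $n\ge0$ we have
$$d(z,f^ny_k)\ge\max\{\,n/C-1,\ d(z,y_k)-Kn\,\}.$$
So the distance from $z$ to the forward orbit of $y_k$ tends to infinity. By the Morse lemma, so does the distance from $z$ to the geodesic ray from $y_k$ to $\xi(z)$. This proves the claim.

Take $I$ and $x$ from Lemma 1. A divergent sequence in $W^s(x)$ stays within bounded distance of $W^s(z)$ for each $z\in I$. By the claim, $\xi(z)=\xi(x)$ for all $z\in I$.

By the Morse lemma again, every arc $f^nI$, $n\ge0$, lies within a fixed distance of the geodesic ray from $x$ to $\xi(x)$. It also lies within $Kn+1$ of $x$. So $\|f^nI\|\le C(n+1)$, and (P) gives $\lambda^{-n}\le C(n+1)$, a contradiction.

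### 4.4. There is a quasi-isometrically embedded plane

Let $G\cong\mathbb Z^2$ and $P$ be as in (C). We show that many points of $L_0$ have backward orbits that stay near $P$. Lemma 2 forces these orbits to spread apart, and near $P$ there is no room for that.

The plane $P$ bounds two closed half-spaces $H^+$ and $H^-$. After passing to a finite-index subgroup, $G$ preserves each of them and preserves the orientation of the leaf space. Each half-space contains points arbitrarily far from $P$. Otherwise the torus $P/G$ would bound a compact submanifold of $\widetilde M/G$, although its inclusion is a homotopy equivalence.

Identify $G$ with a lattice in $\mathbb R^2$ and choose an equivariant parametrization $\phi:\mathbb R^2\to P$. It is a quasi-isometric embedding into $\widetilde M$.

By (H1), the function $g\mapsto h(gL_0)$ is a quasimorphism on $G$. Since $G$ is abelian, it is at bounded distance from a homomorphism. This homomorphism is nonzero. Otherwise $\sup_g gL_0$ would be a $G$-invariant leaf, and it would project to a compact leaf of $\Lambda$.

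After a linear change of coordinates, the homomorphism is the second coordinate. So for all $g=(g_1,g_2)\in G$, $q\in\widetilde M$ and $(t,r)\in\mathbb R^2$,
$$|h(gq)-h(q)-g_2|\le C,\qquad |h(\phi(t,r))-r|\le C. \tag{1}$$

Define closed sets
$$U^\pm=\{x\in\widetilde\Lambda:\ f^{-n}x\in H^\pm\text{ for all }n\ge0\}.$$
They satisfy $f^{-1}U^\pm\subset U^\pm$.

**Step 1.** *There is $A$ such that every stable arc of length $A$ meets $U^+\cup U^-$.*

Let $\sigma$ be a stable arc of length $\lambda^{-k}$, where $k\ge1$. Since $|f^k\sigma|\le1$, the arc $f^{-n}\sigma$ has diameter at most $1+2K(n+k)$. As $\phi$ is a quasi-isometric embedding,
$$\|f^{-n}\sigma\cap N_K(P)\|\le C(n+k)^2 .$$
The backward orbit of a point outside $U^+\cup U^-$ meets both half-spaces, so it meets $N_K(P)$. By (P),
$$|\sigma\setminus(U^+\cup U^-)|\le\sum_{n\ge0}\lambda^n\,|f^{-n}\sigma\cap N_K(P)|\le Ck^2 .$$
For large $k$ this is less than $\lambda^{-k}$. Fix such a $k$ and put $A=\lambda^{-k}$. This completes Step 1.

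For $n\ge0$, let
$$B_n=\{x\in\widetilde\Lambda:\ f^kx\in N_A(P)\text{ for all integers }k\le n\}=f^{-n}B_0 .$$
These sets are closed, $G$-invariant and decreasing. By (1) and (H2),
$$\text{every }x\in N_A(P)\text{ is within }C\text{ of a point of the form }\phi(t,h(x)). \tag{2}$$

**Step 2.** *For every $t\in\mathbb R$, there is a point of $B_0\cap L_0$ within $C$ of $\phi(t,0)$.*

Given $q\in\widetilde M$, let $g\in G$ be a lattice point nearest to $(t,-h(q))$. By (1) and (H3), $d(gq,L_0)\le C_1$, with $C_1$ independent of $q$ and $t$. For fixed $q$, the distance from $gq$ to $\phi(t,0)$ is bounded independently of $t$.

Apply this to two fixed points $q^\pm\in H^\pm$ at distance more than $A+C_1$ from $P$. We obtain points $x^\pm\in L_0\cap H^\pm$ that lie outside $N_A(P)$ and within $C$ of $\phi(t,0)$. By (H4), they are joined by a path in $L_0$ of length at most $C$.

Let $V^\pm$ be the set of points within stable distance $A$ of $U^\pm$. These two sets are closed, and by Step 1 they cover $\widetilde\Lambda$. Since $x^+\notin V^-$ and $x^-\notin V^+$, the path meets $V^+\cap V^-$. Hence some compact stable arc in $L_0$, within $C$ of $\phi(t,0)$, meets both $U^+$ and $U^-$.

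Let $\sigma_0$ be a shortest subarc, possibly a point, that meets both $U^+$ and $U^-$. Its interior misses $U^+\cup U^-$, so $|\sigma_0|\le A$ by Step 1. It also meets $P$, so $\sigma_0\subset N_A(P)$.

The arc $f^{-1}\sigma_0$ again meets both $U^+$ and $U^-$. Repeating the construction gives arcs $\sigma_{n+1}\subset f^{-1}\sigma_n$, all contained in $N_A(P)$. The nested compact sets $f^n\sigma_n\subset\sigma_0$ have a common point, and this point lies in $B_0$.

**Step 3.** *No leaf contains two distinct points of $\bigcap_nB_n$.*

Let $x,y\in\bigcap_nB_n$ lie in a leaf $L$. After applying an iterate of $f$, we may assume $h(L)=0$. By (2), for each $n\in\mathbb Z$ the points $f^nx$ and $f^ny$ are within $C$ of points $\phi(a_n,n)$ and $\phi(b_n,n)$. Since $f$ moves points by at most $K$, both $|a_n-a_{n-1}|$ and $|b_n-b_{n-1}|$ are bounded. In particular, $|a_n-b_n|\le C(|n|+1)$.

Put
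$$e_n(t)=\phi\big((1-t)a_n+tb_n,\;n\big),\qquad t\in[0,1].$$
Then $d(e_{n-1}(t),e_n(t))\le C$. By (1) and (H3), $e_n$ lies within $C$ of $f^nL$.

Divide $[0,1]$ into $|n|+1$ equal parts. Move the corresponding points of $e_n$ to nearby points of $f^nL$, using $f^nx$ and $f^ny$ at the ends. By (H4), consecutive points can be joined by leafwise paths of length at most $C$. This gives a path $c_n$ in $f^nL$, of length at most $C(|n|+1)$, with $d(c_n(t),e_n(t))\le C$.

It follows that $d(fc_{n-1}(t),c_n(t))\le C$. By (H4), $f(c_{n-1})$ and $c_n$ are $C$-parallel. Lemma 2 gives $x=y$.

**Step 4.** *The contradiction.*

Fix $D\ge1$. The set of pairs in $B_n\times B_n$ that lie in a common leaf, at a distance in $[1,D]$, is compact modulo $G$. These sets decrease with $n$, and by Step 3 their intersection is empty. So they are empty from some index $n(D)$ on. In other words, if $x,y\in B_0\cap L_0$ and $d_n=d(f^{-n}x,f^{-n}y)$, then
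$$d_n\notin[1,D]\qquad\text{for all }n\ge n(D).$$

Put $n_0=n(2K+1)$, and suppose $d_0\ge2Kn_0+1$. Since $|d_{n+1}-d_n|\le2K$, we have $d_{n_0}\ge1$. From then on the sequence avoids $[1,2K+1]$ and cannot jump across it. So $d_n\ge 1$ for all $n\ge n_0$, and therefore
$$d_n>D\qquad\text{for all }n\ge\max\{n_0,n(D)\}. \tag{3}$$

By Step 2, choose points $z_i\in B_0\cap L_0$ within $C$ of $\phi(Ti,0)$, for $i=1,2,\dots$. Take $T$ so large that their pairwise distances are at least $2Kn_0+1$.

Fix any $n\ge0$. By (2), $f^{-n}z_i$ is within $C$ of some point $\phi(t_i,-n)$. It is also within $Kn$ of $z_i$, so $|t_i-Ti|\le C(n+1)$. Thus $t_1,\dots,t_m$ lie in an interval of length $Tm+C(n+1)$. For large $m$, two of them differ by at most $2T$. For these two indices,
$$d(f^{-n}z_i,f^{-n}z_j)\le D,$$
where the constant $D$ does not depend on $n$. For large $n$ this contradicts (3).

All cases lead to a contradiction, so $f$ is accessible. ∎

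## 5. Proof of the Corollary

This deduction is the standard one, as in [FU2]. An accessible, volume-preserving $C^r$ partially hyperbolic diffeomorphism, with $r>1$ and one-dimensional center, is a K-system [BW, HHU1]. So it suffices to prove accessibility.

By Poincaré recurrence, $NW(f)=M$. If $\pi_1(M)$ is not virtually solvable, the Theorem applies.

Otherwise, lift $f$ and its homotopy to a finite regular cover with solvable fundamental group. By [HS, Corollary 1.5], the lift is accessible, or is an Anosov diffeomorphism of $\mathbb T^3$, or has a torus tangent to $E^s\oplus E^u$.

The second alternative is impossible, because an Anosov diffeomorphism of $\mathbb T^3$ acts hyperbolically on first homology. In the third, the torus is an accessibility class, so it covers an embedded closed surface in $M$ tangent to $E^s\oplus E^u$. This surface is foliated by stable lines, so it is a torus by Kneser's theorem, contrary to hypothesis. Hence the lift is accessible, and so is $f$. ∎
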